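\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\BM}{\partial\M}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Mob}{\mathsf{M}}
\newcommand{\ve}{\varepsilon}
\newcommand{\up}[1]{{\uparrow}#1}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Cov}{Cov}
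\DeclareMathOperator{\Id}{Id}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bfseries\sffamily Limit theorems for concurrent systems,\\
with and without irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abbes and Jugé proved a Strong law of large numbers for Markov measures on
irreducible actions of trace monoids. We determine the exact scope of this law
and the fluctuations around it.

We show that every Markov measure, on any concurrent system, splits after a
finite prefix into independent irreducible parts. For transitive systems this
gives a shape theorem. For irreducible systems it gives the Strong law for all
sub-additive functions, with no condition of sign or monotonicity.

For additive functions, for the height and for heights with arbitrary real
durations, we construct a Brownian approximation with logarithmic error, valid
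simultaneously for all the prefixes of a trajectory. It requires no assumption
on the system, and its error term is optimal. In the irreducible case we also
prove a large deviation principle which does not depend on how trajectories
are cut, and we show that the characteristic root is a simple root of the
determinant of the Möbius matrix.
\end{abstract}

\section{Introduction}

This paper is a sequel to the work of Abbes and Jugé~\cite{AJ} on the ergodic
theory of concurrent systems. Their Strong law of large numbers
\cite[Th.~5.6]{AJ} concerns an irreducible system with a Markov measure, and a
function~$\varphi$ which is either additive, or else non-negative,
non-decreasing and sub-additive. It states that $\varphi(x)/|x|$ converges
almost surely to a constant when the finite prefix~$x$ tends to the infinite
trajectory. We ask which of these assumptions are needed, and what the error
term is.

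\paragraph{Motivations and framework.}
An execution of a concurrent system is a partially ordered set of events. It
has in general several prefixes of a given length, and none of them is
privileged. A limit theorem should therefore hold for all prefixes at once,
including those that are selected with knowledge of the whole execution. All
our statements have this form.

The quantities of practical interest are additive costs and execution times.
If every action has a duration, the execution time of a trace is the weight of
its heaviest causal chain. We call it a \emph{makespan}. Unit durations give
the height, from which the speedup of~\cite{AJ} is defined.

\paragraph{Earlier work.}
For a trace monoid without states, a law of large numbers invariant under the
choice of cuts was obtained by Abbes~\cite{A15}. Markov measures on concurrent
systems were introduced in~\cite{A19}, and the spectral property of
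irreducible systems is studied in~\cite{AMC,AJ}. The closest second-order
result that we know of is due to Abbes, Gouëzel, Jugé and
Mairesse~\cite{AGJM}. It is a central limit theorem for functions that are
additive along normal forms, evaluated at a random element of fixed length in
an irreducible Artin--Tits monoid. It involves no states and is a statement in
distribution. For independent products of max-plus matrices, a central limit
theorem was proved by Merlet~\cite{Merlet}; one of his ideas is essential to
our treatment of makespans.

\paragraph{Regeneration.}
The Markov chain of state-and-cliques of~\cite{A19,AJ} may have several closed
classes, it sees only some of the prefixes, and it does not record real
durations. We do not use it. We start instead from the hitting times of
letters of~\cite{A15,AJ}, and cut a trajectory into independent loops. Each
loop contains a piece which lies above all the earlier loops and below all the
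later ones. Every prefix is then trapped between two nearby cuts.

\paragraph{Contributions and outline.}
Section~\ref{sec:background} fixes the notation. In
Section~\ref{sec:regeneration} we construct the loops, and we decompose an
arbitrary Markov measure into independent irreducible parts
(Theorem~\ref{thm:decomposition}).

Section~\ref{sec:strong} deals with first-order laws.
Theorem~\ref{thm:strong} extends the Strong law to all sub-additive functions
on irreducible systems, and gives a shape theorem on transitive systems.
Corollary~\ref{cor:iff} characterizes the systems and measures for which the
conclusion of \cite[Th.~5.6]{AJ} holds.

Section~\ref{sec:invariance} contains our main results. For additive functions
and makespans on an irreducible system, the estimate
$\varphi(x)=k|x|+o(|x|)$ of~\cite{AJ} becomes
\[
\varphi(x)=k|x|+\sigma W(|x|)+O(\log|x|)\qquad\text{for all prefixes $x$,}
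\]
where $W$ is a Brownian motion (Theorem~\ref{thm:kmt}). Either $\sigma=0$, and
then the error is bounded, or the logarithm cannot be improved. The central
limit theorem and the law of the iterated logarithm follow.
Theorem~\ref{thm:general} removes every assumption on the system. The Gaussian
coupling for independent random variables is taken from Bashtova and
Shashkin~\cite{BS}; our task is to reduce the problem to it.

In Section~\ref{sec:ld} we return to irreducible systems. We prove a large
deviation principle (Theorem~\ref{thm:ldp}), and we strengthen the result
of~\cite{AJ} on the kernel of the Möbius matrix (Theorem~\ref{thm:simple}).
The examples of Section~\ref{sec:examples} show that the hypotheses of
Theorem~\ref{thm:strong} cannot be dropped, and that no error term holds for
all the test functions of~\cite{AJ}. We do not study large deviations for
reducible systems.

\section{Heaps and concurrent systems}
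\label{sec:background}

\subsection{Traces as heaps}

Let $\M=\M(\Sigma,I)$ be the trace monoid on a finite alphabet~$\Sigma$ with
commutation relation~$I$. Two letters are \emph{dependent} if they do not form
a pair of~$I$; every letter is dependent with itself. The words
\emph{connected} and \emph{component} always refer to the dependence graph.
For $B\subseteq\Sigma$, we write $\M^B$ for the submonoid generated by~$B$ and
$|x|_B$ for the number of occurrences in~$x$ of letters of~$B$. The
monoid~$\M$ is cancellative, and its unit is~$\ve$. The space of infinite
traces is~$\BM$. Its $\sigma$-algebra is generated by the visual cylinders
$\up x=x\,\BM$.

We identify a finite or infinite trace with its \emph{heap}~\cite{Viennot}.
The elements of the heap, called \emph{pieces}, are the occurrences of letters
in a representative word. They are ordered by the transitive closure of the
relation ``comes earlier and has a dependent label''. A $B$-piece is a piece
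with label in~$B$. We use the following standard facts.
\begin{itemize}
\item The finite prefixes $x\le\omega$ are the finite lower sets of~$\omega$.
Two of them have a union $x\vee y$ and an intersection $x\wedge y$, and we put
$\dist(x,y)=|x\vee y|-|x\wedge y|$.
\item In a product $x\xi$, each piece of~$x$ is below every piece of~$\xi$
with a dependent label. The orders induced on $x$ and on $\xi$ are their own.
\item If no letter of $B$ is dependent with a letter outside~$B$ occurring
in~$\omega$, then the $B$-pieces form a lower set, denoted by~$\omega^B$.
\end{itemize}

Prefixes are always finite. An asymptotic statement about $x\le\omega$ is
understood \emph{as $|x|\to\infty$, uniformly over all the prefixes
of~$\omega$}. This implies convergence along the directed set of prefixes,
which is the notion used in~\cite{AJ}.

\subsection{Markov measures}

A \emph{concurrent system} $\Sy=(\M,X)$ is a right action of~$\M$ on
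$X\sqcup\{\bot\}$, where $X$ is finite and $\bot$ is fixed by the action. If
$\alpha\cdot x\ne\bot$, we write $x\in\M_\alpha$, and we say that $x$ is
\emph{playable} at~$\alpha$ and that $(\alpha,x)$ is a \emph{trajectory}. If
$\alpha\cdot x=\alpha$, then $x$ is a \emph{loop} at~$\alpha$. The system is
\emph{transitive} if every state leads to every state. It is
\emph{irreducible} if, in addition, $\Sigma$ is non-empty and connected and
each letter is playable at some state.

A \emph{valuation} is a family of functions $f_\alpha:\M\to\RR_{\ge0}$,
positive exactly on~$\M_\alpha$, with
$f_\alpha(xy)=f_\alpha(x)f_{\alpha\cdot x}(y)$. A \emph{Markov measure} is a
family $\nu=(\nu_\alpha)_{\alpha\in X}$ of probability measures on~$\BM$ such
that $f_\alpha(x)=\nu_\alpha(\up x)$ is a valuation. Unless otherwise stated,
$\Sy$ is equipped with a Markov measure~$\nu$ of valuation~$f$. For every
trajectory $(\alpha,x)$ and every Borel set~$E$,
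\begin{equation}\label{eq:markov}
\nu_\alpha(xE)=f_\alpha(x)\,\nu_{\alpha\cdot x}(E),
\end{equation}
because both sides agree on visual cylinders. Hence, if
$\nu_\beta(E)=1$, then for $\nu_\alpha$-almost every~$\omega$:
\begin{equation}\label{eq:transfer}
\bigl(x\le\omega\text{ and }\alpha\cdot x=\beta\bigr)\implies x^{-1}\omega\in E,
\qquad\qquad
\beta\cdot y=\alpha\implies y\omega\in E .
\end{equation}

\subsection{Functions on trajectories}

A family of functions $\varphi_\alpha:\M_\alpha\to\RR$ is \emph{sub-additive}
if $\varphi_\alpha(xy)\le\varphi_\alpha(x)+\varphi_{\alpha\cdot x}(y)$, and
\emph{additive} if equality always holds. A sub-additive function satisfies
$\varphi_\alpha(xy)\le\varphi_\alpha(x)+L|y|$ for some constant~$L$. We call
it \emph{Lipschitz} if $|\varphi_\alpha(xy)-\varphi_\alpha(x)|\le L|y|$ for
some~$L$. In that case $|\varphi_\alpha(x)-\varphi_\alpha(y)|\le L\dist(x,y)$
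for any two prefixes of the same trajectory. The \emph{test functions}
of~\cite{AJ} are the additive functions and the non-negative, non-decreasing
and sub-additive functions. They are all Lipschitz.

Given durations $d:\Sigma\to\RR_{\ge0}$, the \emph{makespan} $\tau_d(x)$ is the
largest total duration of a chain of pieces of~$x$. The height~$\tau$
corresponds to $d=1$.

\begin{definition}
An \emph{observable} is a family $\psi_\alpha:\M_\alpha\to\RR^D$ each
coordinate of which is an additive function or a makespan.
\end{definition}

Since $\tau_d(x)\le\tau_d(yxz)\le\tau_d(y)+\tau_d(x)+\tau_d(z)$, every
observable satisfies
\begin{equation}\label{eq:lip}
\psi_\alpha(yxz)=\psi_{\alpha\cdot y}(x)+O(|y|+|z|).
\end{equation}

\section{Regeneration}
\label{sec:regeneration}

\subsection{Links and recurrent letters}

The next notion is a variant of the linking sequences of \cite[\S3]{AJ}.

\begin{definition}
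Let $B\subseteq\Sigma$ be non-empty and connected. A \emph{$B$-link} is a
trace containing a chain of $B$-pieces $e_0<\dots<e_m$, with consecutive
labels dependent, such that for some~$j$ both $e_0,\dots,e_j$ and
$e_j,\dots,e_m$ carry all the letters of~$B$. We fix such a chain, and
call~$e_j$ the \emph{hinge}. A $\Sigma$-link is simply called a \emph{link}.
\end{definition}

If $w$ is a $B$-link, then in $xw\xi$ \emph{the hinge is above all the
$B$-pieces of~$x$ and below all the $B$-pieces of~$\xi$}. A trace having a
$B$-link as a factor is a $B$-link. If all the letters of~$B$ occur infinitely
often in~$\omega$, then some prefix of~$\omega$ is a $B$-link, and each
$B$-piece lies below an occurrence of any given letter of~$B$.

For a letter~$a$, let $T_a^n(\omega)$ be the least prefix of~$\omega$ with $n$
occurrences of~$a$, when it exists. These are the iterated hitting times
of~\cite{AJ}. The last $a$-piece of a $B$-link~$w$, for $a\in B$, is above the
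hinge or equal to it. Hence:
\begin{equation}\label{eq:hinge}
\forall x\in\M^B\qquad T_a^{|xw|_a}(xw\xi)=xw',
\quad\text{where } w'=T_a^{|w|_a}(w).
\end{equation}

Let $A(\omega)$ be the set of letters that occur infinitely often in~$\omega$.
We call~$\nu$ \emph{full} if $A(\omega)=\Sigma$ almost surely, for every
initial state.

\begin{lemma}\label{lem:dichotomy}
If $\Sy$ is transitive, there is a set $A$ such that $A(\omega)=A$ almost
surely, for every initial state. It is a union of components of the set of
playable letters. In particular, if $\Sy$ is irreducible then $\nu$ is full.
\end{lemma}

\begin{proof}
Let $B$ be a component of the set of playable letters. Suppose that, from some
state, a letter $a\in B$ occurs finitely often with positive probability.
By~\eqref{eq:markov} there is a state~$\beta$ with $\nu_\beta(E)>0$, where $E$
is the set of infinite traces with no occurrence of~$a$.

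By transitivity there is, for each state~$\gamma$, a $B$-link $w_\gamma$
leading from $\gamma$ to~$\beta$. Fix $\alpha$ and~$\gamma$, and let $x$ range
over the traces of~$\M^B$ with $\alpha\cdot x=\gamma$. If
$\omega\in xw_\gamma E$, then by~\eqref{eq:hinge} the least prefix of~$\omega$
containing all its $a$-pieces is $xw'_\gamma$. So the sets $xw_\gamma E$ are
disjoint, and $\sum_xf_\alpha(x)f_\gamma(w_\gamma)\nu_\beta(E)\le1$. Summing
over~$\gamma$ gives $\sum_{x\in\M^B}f_\alpha(x)<\infty$. This sum is the
expected number of prefixes of~$\omega^B$. Hence $\omega^B$ is almost surely
finite, for every~$\alpha$.
\end{proof}

The next lemma is a probabilistic form of the spectral property
of~\cite{AMC,AJ}.

\begin{lemma}\label{lem:exp}
Let $\nu$ be full, let $B$ be a component of\/~$\Sigma$ and let $a\in B$. Then
\[
N_n=\max_{\alpha\in X}\ \sum_{x\in\M^{B\setminus\{a\}},\ |x|=n}f_\alpha(x)
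\]
decays exponentially, and $|T_a^1|$ has an exponential moment under
every~$\nu_\alpha$.
\end{lemma}

\begin{proof}
Since $\nu$ is full, a $B$-link $w_\gamma$ is playable at each state~$\gamma$.
By~\eqref{eq:hinge}, the cylinders $\up(xw_\gamma)$ are disjoint when $x$
ranges over the traces of $\M^{B\setminus\{a\}}$ with $\alpha\cdot x=\gamma$.
Therefore $\sum_nN_n<\infty$. Factorizing traces gives $N_{n+m}\le N_nN_m$, so
the decay is exponential. Finally $\nu_\alpha(|T_a^1|>n)\le N_n$.
\end{proof}

\subsection{Independent loops}
\label{sec:loops}

In this subsection $\nu$ is full, and $A_1,\dots,A_r$ are the components
of~$\Sigma$. Fix a letter $a_i$ in each~$A_i$. An \emph{$i$-pyramid} is a trace
with a single $a_i$-piece, this piece being above all the others. Almost
surely $\omega^{A_i}$ is, in a unique way, an infinite product
$t_{i,1}t_{i,2}\cdots$ of $i$-pyramids, with
$T_{a_i}^n(\omega)=t_{i,1}\cdots t_{i,n}$. The event that prescribes a finite
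initial segment of each of these $r$ sequences is the visual cylinder of the
product of the prescribed pyramids.

By~\eqref{eq:markov}, the sequence $\alpha\cdot T^n_{a_i}$ is therefore a
Markov chain on~$X$. Let $P_i$ be its transition matrix. The matrices $P_i$
commute, since $P_iP_j$ gives the law of $\alpha\cdot t_{i,1}t_{j,1}$ for
$i\ne j$. With $T^n=T_{a_1}^n\cdots T_{a_r}^n$, the sequence $\alpha\cdot T^n$
is a Markov chain with matrix $P=P_1\cdots P_r$. We call a state
\emph{regenerative} if it is recurrent for~$P$. For such a state~$\beta$, let
$\LL_i$ be the monoid of the loops at~$\beta$ that are products of
$i$-pyramids.

\begin{proposition}\label{prop:loops}
Let $\nu$ be full.
\begin{enumerate}
\item For every~$\alpha$, there is $\nu_\alpha$-almost surely a first
term~$u$ of the sequence $(T^n)_{n\ge0}$ such that $\alpha\cdot u$ is
regenerative. Its length has an exponential moment and, given~$u$, the law of
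$u^{-1}\omega$ is $\nu_{\alpha\cdot u}$. If $\Sy$ is irreducible, then $P$ has
a single closed class, and the same holds when we wait for one fixed
regenerative state.
\item Let $\beta$ be regenerative. Each $\LL_i$ contains $A_i$-links. For any
choice of $A_i$-links $p_i\in\LL_i$, we have $\nu_\beta$-almost surely
\[
\omega^{A_i}=v_{i,1}v_{i,2}\cdots\qquad(1\le i\le r),
\]
where the \emph{blocks} $v_{i,j}$ belong to $\LL_ip_i$, are all independent,
have a law which depends only on~$i$, and have a length with an exponential
moment.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the following remark. Let $Y_j\ge0$ satisfy
$\esp e^{\delta(Y_1+\dots+Y_n)}\le C^n$ for all~$n$, and let $N$ have an
exponential moment. Then $Y_1+\dots+Y_N$ has one too, because its probability
to exceed~$n$ is at most $\pr(N>\eta n)+C^{\eta n}e^{-\delta n}$ for any
$\eta>0$. By Lemma~\ref{lem:exp} and~\eqref{eq:markov}, the remark applies to
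the lengths of successive pyramids.

1. Hitting times in a finite Markov chain have exponential moments when they
are almost surely finite. For each value~$t$ of~$u$, the event $\{u=t\}$
is~$\up t$. This gives the first assertions. Assume that $\Sy$ is irreducible,
put $a=a_1$, and let $\beta$ be regenerative. Choose $y$ with
$\beta\cdot y=\alpha$. For $\nu_\alpha$-almost every~$\omega$ and all
large~$n$, we have $y\,T_a^n(\omega)=T_a^{n+|y|_a}(y\omega)$.
By~\eqref{eq:transfer}, the state $\alpha\cdot T_a^n(\omega)$ then belongs to
the class of~$\beta$. So this is the only closed class.

2. Let $\pi$ be a $P$-invariant probability with $\pi(\beta)>0$. Since
$\pi=\pi P^n$ and the $P_i$ commute, we have
$\pi(\beta)\le\max_\gamma P_i^n(\gamma,\beta)$ for all~$n$. Hence $\beta$ is
recurrent for each~$P_i$. Cut the sequence $(t_{i,j})_j$ at the returns of
$\beta\cdot T_{a_i}^n$ to~$\beta$. This writes $\omega^{A_i}$ as a product of
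\emph{first-return loops}. The probability that finitely many initial loops,
in all the components, take prescribed values is the value of $f_\beta$ at
their product. Since they are all loops at~$\beta$, this is the product of
their values under~$f_\beta$. So these loops are independent, and identically
distributed for each~$i$. Their lengths have exponential moments by the
remark, and a long enough initial product is an $A_i$-link.

Write $p_i$ as a product of $m$ first-return loops. Group the first-return
loops of~$\omega^{A_i}$ in consecutive packets of~$m$, and cut after each
packet whose product is~$p_i$. This defines the blocks. The number of packets
in a block is geometric, so the remark applies again.
\end{proof}

We put $V_i(j)=v_{i,1}\cdots v_{i,j}$, with $V_i(0)=V_i(-1)=\ve$, and
$V(\mathbf n)=V_1(n_1)\cdots V_r(n_r)$ for $\mathbf n\in\NN^r$. The index~$i$ is
dropped when $r=1$.

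\begin{lemma}\label{lem:sandwich}
For every prefix $x$ of~$\omega^{A_i}$ there is an integer $j\le|x|$ such that
$V_i(j-1)\le x\le V_i(j+1)$. Almost surely,
$\max_{j\le n}|v_{i,j}|=O(\log n)$.
\end{lemma}

\begin{proof}
The blocks are $A_i$-links, and their hinges form a chain. Let $j$ be the
number of hinges in~$x$. Then $x$ contains all the pieces below the $j$th
hinge, and no piece above the next one. The second assertion follows from the
Borel--Cantelli lemma.
\end{proof}

\subsection{Decomposition of an arbitrary Markov measure}

For a non-empty set $A\subseteq\Sigma$, let $\Omega_A$ be the set of
$\omega\in\BM^A$ with $A(\omega)=A$. Put $g(\gamma)=\nu_\gamma(\Omega_A)$ and
$X_A=\{g>0\}$. For $x\in\M^A$ we have $\up x\cap\Omega_A=x\Omega_A$. So, for
$\gamma\in X_A$, the measure $\nu^A_\gamma=\nu_\gamma(\,\cdot\mid\Omega_A)$ is
a Doob transform:
\[
\nu^A_\gamma(\up x)=f_\gamma(x)\,g(\gamma\cdot x)/g(\gamma),
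\qquad\text{with }g(\bot)=0 .
\]
No trace of $\M^A$ leads into $X_A$ from outside, because
$g(\gamma)\ge f_\gamma(x)g(\gamma\cdot x)$ for every state~$\gamma$. Sending
the states outside $X_A$ to~$\bot$ therefore defines a concurrent system
$(\M^A,X_A)$, on which $\nu^A$ is a full Markov measure.

\begin{theorem}\label{thm:decomposition}
Let $\Sy$ be any concurrent system with a Markov measure, and let
$\alpha\in X$. Write $A=A(\omega)$, with components $A_1,\dots,A_r$. There is
$\nu_\alpha$-almost surely a measurable factorization
\[
\omega=u\,\xi_1\cdots\xi_r,\qquad u\in\M_\alpha,\quad\xi_i\in\BM^{A_i},
\]
with the following properties. The state $\beta=\alpha\cdot u$ is regenerative
for~$\nu^A$. Given $(A,u)$, the law of $u^{-1}\omega$ is~$\nu^A_\beta$, the
$\xi_i$ are independent, and each $\xi_i$ is distributed according to a Markov
measure of an irreducible system over~$\M^{A_i}$.
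\end{theorem}

\begin{proof}
Let $u_0$ be the least prefix of~$\omega$ that contains all the pieces with
label outside $A(\omega)$. The event on which $(A(\omega),u_0)$ takes a given
value $(A,t)$ is $t\Omega_A$. By~\eqref{eq:markov}, the conditional law of
$t^{-1}\omega$ on this event is $\nu^A_{\alpha\cdot t}$. Point~1 of
Proposition~\ref{prop:loops}, applied to~$\nu^A$, provides a further
prefix~$u_1$. Put $u=u_0u_1$ and $\xi_i=(u^{-1}\omega)^{A_i}$. The conditional
law of $u^{-1}\omega$ is as stated, and independence follows from point~2 of
the same proposition.

The images of the $\nu^A_\gamma$ by $\xi\mapsto\xi^{A_i}$ form a full Markov
measure for the action of $\M^{A_i}$ on the states reachable from~$\beta$ by
this monoid in $(\M^A,X_A)$. A trace of $\M^{A_i}$ playable at~$\beta$ is a
prefix of~$\xi_i$ with positive probability, hence a prefix of a loop
in~$\LL_i$. So this action is transitive, and thus irreducible.
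\end{proof}

\section{Strong laws for sub-additive functions}
\label{sec:strong}

\begin{theorem}\label{thm:strong}
Let $\varphi$ be a sub-additive function.
\begin{enumerate}
\item Assume that $\Sy$ is irreducible. There is a constant
$k\in[-\infty,+\infty)$ such that, for every~$\alpha$ and $\nu_\alpha$-almost
every~$\omega$, the means $\varphi_\alpha(x)/|x|$ over the prefixes
$x\le\omega$ converge to~$k$.
\item Assume that $\Sy$ is transitive and that $\varphi$ is Lipschitz. Let
$A_1,\dots,A_r$ be the components of the set~$A$ of
Lemma~\ref{lem:dichotomy}. There is a convex and positively homogeneous
function $\Phi:\RR_{\ge0}^r\to\RR$ such that, for every~$\alpha$ and
$\nu_\alpha$-almost every~$\omega$,
\[
\varphi_\alpha(x)=\Phi\bigl(|x|_{A_1},\dots,|x|_{A_r}\bigr)+o(|x|)
\qquad(x\le\omega).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
1. Fix a regenerative state~$\beta$, and work first under~$\nu_\beta$. The
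blocks are independent and identically distributed loops, and the positive
part of $\varphi_\beta(v_1)$ is integrable. By Kingman's
theorem~\cite{Kingman}, $\varphi_\beta(V(j))/j$ converges almost surely to a
constant in $[-\infty,+\infty)$. We write this constant $k\,\esp|v_1|$. For $x$
and $j\ge1$ as in Lemma~\ref{lem:sandwich}, sub-additivity alone gives
\[
\varphi_\beta\bigl(V(j+1)\bigr)-L(|v_j|+|v_{j+1}|)\le\varphi_\beta(x)
\le\varphi_\beta\bigl(V(j-1)\bigr)+L(|v_j|+|v_{j+1}|).
\]
Since $|x|/j\to\esp|v_1|$, we obtain $\varphi_\beta(x)/|x|\to k$.

Now start from any state~$\alpha$, and let $u$ be the prefix leading
to~$\beta$ given by Proposition~\ref{prop:loops}. Every long enough prefix~$x$
contains the hinge of the first block of $u^{-1}\omega$, hence contains~$u$.
Choose also $y$ with $\beta\cdot y=\alpha$. Then
\[
\varphi_\beta(yx)-\varphi_\beta(y)\le\varphi_\alpha(x)
\le\varphi_\alpha(u)+\varphi_\beta(u^{-1}x),
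\]
and we conclude by~\eqref{eq:transfer}.

2. The laws of $\omega^A$ form a full Markov measure on $(\M^A,X)$, whose
valuation is the restriction of~$f$. Let $\beta$ be regenerative for it, and
work first under~$\nu_\beta$. We follow the usual proof of shape theorems in
first-passage percolation (see~\cite{Boivin}). Put
$F(\mathbf n)=\varphi_\beta(V(\mathbf n))$ and $m_i=\esp|v_{i,1}|$. If
$\theta^{\mathbf n}$ deletes the first $n_i$ blocks of the $i$th sequence for
each~$i$, then
\[
F(\mathbf n+\mathbf n')\le F(\mathbf n)+F(\mathbf n')\circ\theta^{\mathbf n},
\qquad
|F(\mathbf n)-F(\mathbf n')|\le L\sum_i\bigl||V_i(n_i)|-|V_i(n'_i)|\bigr|.
\]
So $\esp F$ is sub-additive and Lipschitz on~$\NN^r$. The limit
$G(t)=\lim_j\esp F(\lfloor jt\rfloor)/j$ therefore exists on $\RR_{\ge0}^r$,
and is Lipschitz, convex and positively homogeneous. By Kingman's theorem,
almost surely, $F(j\mathbf n')/j\to G(\mathbf n')$ for all $\mathbf n'$ with
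positive integer coordinates.

Fix an integer~$N$. For $\|\mathbf n\|_1\ge N$, put
$j=\lfloor\|\mathbf n\|_1/N\rfloor$ and $n'_i=\lfloor n_i/j\rfloor+1$. Then
$\mathbf n'$ stays in a finite set, and
$\|\mathbf n-j\mathbf n'\|_1\le r\|\mathbf n\|_1/N$. Since
$|V_i(l)|=m_il+o(l)$, it follows that
$\limsup|F(\mathbf n)-G(\mathbf n)|/\|\mathbf n\|_1=O(1/N)$. As $N$ is
arbitrary, $F(\mathbf n)=G(\mathbf n)+o(\|\mathbf n\|_1)$.

Only finitely many pieces lie outside~$\omega^A$. By
Lemma~\ref{lem:sandwich}, each prefix~$x$ is thus at distance $O(\log|x|)$
from some $V(\mathbf n)$, with $|x|_{A_i}=m_in_i+o(|x|)$. Writing
$\ell(x)=(|x|_{A_i})_i$ and $\Phi_\beta(t)=G\bigl((t_i/m_i)_i\bigr)$, we obtain
\begin{equation}\label{eq:shape}
\varphi_\beta(x)=\Phi_\beta(\ell(x))+o(|x|)\qquad\nu_\beta\text{-almost surely.}
\end{equation}

Let $\Phi$ be the maximum of the $\Phi_\beta$ over the regenerative states,
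and start from any state~$\alpha$. Almost surely some prefix~$u$ leads to a
regenerative state~$\beta$. Writing $x\vee u=ux'$, we have
$\varphi_\alpha(x)\le L|u|+\varphi_\alpha(u)+\varphi_\beta(x')$. By
\eqref{eq:transfer} and~\eqref{eq:shape}, this is at most
$\Phi(\ell(x))+o(|x|)$. Conversely, for every regenerative~$\beta$,
transitivity provides $y$ with $\beta\cdot y=\alpha$, and then
$\varphi_\alpha(x)\ge\varphi_\beta(yx)-\varphi_\beta(y)
=\Phi_\beta(\ell(x))+o(|x|)$.
\end{proof}

We can now say exactly when the Strong law of~\cite{AJ} holds.

\begin{corollary}\label{cor:iff}
For a concurrent system with a Markov measure, the following are equivalent.
\begin{enumerate}
\item[(i)] For every test function~$\varphi$, the means
$\varphi_\alpha(x)/|x|$ converge almost surely, along the directed set of
prefixes, to a constant which does not depend on~$\alpha$.
\item[(ii)] The system is transitive and $A(\omega)$ is almost surely
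connected.
\end{enumerate}
\end{corollary}

\begin{proof}
That (ii) implies (i) is the case $r=1$ of point~2 of
Theorem~\ref{thm:strong}. If $\Sy$ is not transitive, some proper non-empty
set $Y\subset X$ cannot be left. The function equal to~$|x|$ for
$\alpha\in Y$ and to~$0$ for $\alpha\notin Y$ is a test function, with limits
$1$ and~$0$. If $\Sy$ is transitive and $r\ge2$, any prefix can be extended
indefinitely inside~$\omega^{A_1}$, and also inside~$\omega^{A_2}$. So the
means of the additive function $|x|_{A_1}$ have both $1$ and $0$ as limit
points.
\end{proof}

\section{A strong invariance principle}
\label{sec:invariance}

\subsection{Statements}

Brownian motions are standard, and are defined on an extension of
$(\BM,\nu_\alpha)$.

\begin{theorem}\label{thm:kmt}
Let $\Sy$ be irreducible and let $\psi$ be an observable with values
in~$\RR^D$. There are a vector~$k$, a non-negative symmetric matrix~$\Gamma$
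and a constant~$C$ with the following properties.
\begin{enumerate}
\item For every~$\alpha$ there is a $D$-dimensional Brownian motion~$W$ such
that, for all $n\ge2$ and $t\ge0$,
\[
\pr\Bigl(\max_{x\le\omega,\ |x|\le n}
\bigl\|\psi_\alpha(x)-k|x|-\Gamma^{1/2}W(|x|)\bigr\|\ge C\log n+t\Bigr)
\le Ce^{-t/C}.
\]
In particular $\psi_\alpha(x)=k|x|+\Gamma^{1/2}W(|x|)+O(\log|x|)$ almost
surely.
\item Let $\lambda\in\RR^D$, and put
$g_\alpha(x)=\scal{\lambda}{\psi_\alpha(x)-k|x|}$ and
$\sigma^2=\scal{\lambda}{\Gamma\lambda}$. Then $\sigma=0$ if and only if $g$
is bounded on the set of all trajectories.
\item If $\sigma>0$, then for every real Brownian motion~$W'$, on any
extension of the space,
\[
\limsup_{x\le\omega}\frac{|g_\alpha(x)-\sigma W'(|x|)|}{\log|x|}>0
\qquad\text{almost surely.}
\]
\end{enumerate}
\end{theorem}

The classical properties of Brownian motion give the following.

\begin{corollary}
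Keep the same notation. For any measurable choice of prefixes $x_n\le\omega$
with $|x_n|=n$, the vector $(\psi_\alpha(x_n)-kn)/\sqrt n$ converges in law to
the centered Gaussian of covariance~$\Gamma$. Almost surely,
\[
\limsup_{x\le\omega}\frac{\pm g_\alpha(x)}{\sqrt{2|x|\log\log|x|}}=\sigma .
\]
For $\psi=\tau$, with $\sigma^2=\Gamma$ and with speedup $s=1/k$, we have
almost surely
\[
\frac{|x|}{\tau(x)}=s-s^2\sigma\,\frac{W(|x|)}{|x|}
+O\Bigl(\frac{\log|x|}{|x|}\Bigr).
\]
\end{corollary}

For general systems we need a notation. Given $y_1,\dots,y_r\in\RR^D$, let
$\bigoplus_iy_i$ be their sum on the additive coordinates of~$\psi$, and their
maximum on the makespan coordinates.

\begin{theorem}\label{thm:general}
Let $\Sy$ be any concurrent system with a Markov measure, let $\psi$ be an
observable and let $\alpha\in X$. Let $A$, $A_i$, $u$ and $\beta$ be as in
Theorem~\ref{thm:decomposition}. There are vectors $k_i$ and non-negative
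symmetric matrices $\Gamma_i$, depending only on $(A,\beta,i)$, and processes
$W_1,\dots,W_r$ which are independent Brownian motions given $(A,u)$, such
that almost surely
\[
\psi_\alpha(x)=\bigoplus_{i=1}^r
\Bigl(k_i|x|_{A_i}+\Gamma_i^{1/2}W_i(|x|_{A_i})\Bigr)+O(\log|x|)
\qquad(x\le\omega).
\]
\end{theorem}

\subsection{Making makespans additive}

A makespan is not additive along the blocks, and a bounded defect at each cut
would add up to a linear error. The next lemma removes the defect by a
suitable choice of the link that ends the blocks. The idea of using a max-plus
matrix of minimal rank is due to Merlet~\cite{Merlet}; see also~\cite{GIMM}
for the relation between ranks of powers and permanents. We give a direct
proof.

\begin{lemma}\label{lem:additive}
Let $B$ be connected, and let $\LL\subseteq\M^B$ be a monoid of loops at a
state~$\beta$ which contains a $B$-link. For every observable~$\psi$, there
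are a $B$-link $p\in\LL$ and a function $c:\LL p\to\RR^D$ such that
$c(vv')=c(v)+c(v')$ for all $v,v'\in\LL p$, and such that $c-\psi_\beta$ is
bounded on~$\LL p$.
\end{lemma}

\begin{proof}
For an additive coordinate we take $c=\psi_\beta$, whatever~$p$. Consider a
makespan~$\tau_d$. All the matrix products below are max-plus products.

\emph{Matrices of heaps.} As in~\cite{GM}, we represent heaps by matrices. For
$b\in B$, let $\Lambda(b)$ be the $B\times B$ matrix with
$\Lambda(b)_{ab}=d(b)$ if $a$ is dependent with~$b$, with $\Lambda(b)_{aa}=0$
for $a\ne b$, and with all other entries equal to~$-\infty$. It acts on a row
vector~$y$ by replacing $y_b$ with $d(b)+\max_ay_a$, where $a$ ranges over the
letters dependent with~$b$. Commuting letters give commuting matrices, so
$\Lambda$ extends to a morphism on~$\M^B$. The largest entry of $\Lambda(x)$ is
$\tau_d(x)$, and its diagonal entries are finite. If $w$ is a $B$-link, all
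the entries of $\Lambda(w)$ are finite, as one sees by following the chain
of~$w$.

\emph{Permanents.} For a real $q\times q$ matrix~$N$, let
$\per N=\max_\pi\sum_sN_{s\pi(s)}$, the maximum being over permutations. Call
$N$ \emph{non-singular} if a single permutation attains it. We claim:
\begin{equation}\label{eq:per}
\begin{gathered}
\text{if $NN'$ is non-singular, then so are $N$ and $N'$,}\\
\text{and }\per(NN')=\per N+\per N'.
\end{gathered}
\end{equation}
Indeed, $\per(NN')$ is the maximum of
$\sum_s(N_{s\kappa(s)}+N'_{\kappa(s)\pi(s)})$ over all permutations~$\pi$ and
all maps~$\kappa$. If an optimal~$\kappa$ had $\kappa(s)=\kappa(s')$ with
$s\ne s'$, exchanging $\pi(s)$ and $\pi(s')$ would give a second optimal
permutation. So $\kappa$ is a permutation, which gives the equality. Two
optimal permutations for~$N$, or for~$N'$, would then give two for~$NN'$.

\emph{Ranks.} The \emph{rank} of a real matrix is the least inner dimension of
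a factorization into two real matrices. We claim:
\begin{equation}\label{eq:rank}
\text{a real $q\times q$ matrix whose powers all have rank $q$ is
non-singular.}
\end{equation}
By the cyclicity theorem \cite[\S3.7]{BCOQ}, for a real square matrix~$N$
there are $l\ge1$ and $\mu\in\RR$ such that $N^{j+l}=N^j+l\mu$, entrywise, for
all large~$j$. So $E=N^j-j\mu$ satisfies $E^2=E$ when $j$ is a large multiple
of~$l$. By~\eqref{eq:per}, it suffices to show that $E$ is non-singular.

We have $E_{st}\ge E_{sh}+E_{ht}$ for all indices, and thus $E_{hh}\le0$.
Since $E=E^{q+2}$, the entry $E_{st}$ is the weight of a path with a repeated
interior vertex~$h$. Then $E_{st}\le E_{sh}+E_{hh}+E_{ht}$, which forces
$E_{hh}=0$. Therefore
\[
E_{st}=\max\{E_{sh}+E_{ht}\ :\ E_{hh}=0\}.
\]
As $E$ has rank~$q$, no index can be omitted from this factorization. So the
diagonal of~$E$ is zero. Moreover $E_{hh'}+E_{h'h}<0$ for $h\ne h'$: otherwise
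\[
E_{sh'}+E_{h't}\le E_{sh'}+E_{h'h}+E_{hh'}+E_{h't}\le E_{sh}+E_{ht},
\]
and $h'$ could be omitted. Every cycle through two distinct indices thus has
negative weight, and the identity is the only optimal permutation. This
proves~\eqref{eq:rank}.

\emph{Choice of $p$.} Choose a $B$-link $p\in\LL$ for which the rank~$q$ of
$\Lambda(p)$ is minimal. Multiplying $p$ on either side by elements of~$\LL$
does not increase the rank. So a product of minimizers is a minimizer for all
the makespan coordinates at once.

Write $\Lambda(p)=YZ$, with $Y$ and $Z$ real and of inner dimension~$q$. For
$z\in\LL$, let $\widehat z=Z\Lambda(z)Y$, a real $q\times q$ matrix. Then
\[
\widehat{zpz'}=\widehat z\,\widehat{z'},\qquad
\Lambda\bigl(p(zp)^j\bigr)=Y\,\widehat z^{\,j}Z .
\]
By minimality of~$q$, all the powers of $\widehat z$ have rank~$q$. Hence
$\widehat z$ is non-singular for every $z\in\LL$. By~\eqref{eq:per}, the
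function $c(zp)=\frac1q\per\widehat z$ is additive on~$\LL p$. Finally, since
$Y$ and $Z$ are real, every entry of $\widehat z$ is within a constant of the
largest entry of $\Lambda(z)$, which is~$\tau_d(z)$. So $c(zp)-\tau_d(zp)$ is
bounded.
\end{proof}

\subsection{Proofs of the theorems}

We use the following extension of the theorem of Komlós, Major and
Tusnády~\cite{KMT}. It is due to Bashtova and Shashkin \cite[Cor.~1]{BS}, who
build on the work of Merlevède and Rio~\cite{MR}.

\begin{proposition}[\cite{BS}]\label{prop:bs}
Let $(c_j,l_j)_{j\ge1}$ be independent and identically distributed in
$\RR^D\times(0,\infty)$, with $\|c_1\|$ and $l_1$ having exponential moments.
Let $S(s)$ be the sum of the $c_j$ such that $l_1+\dots+l_j\le s$, and put
\begin{equation}\label{eq:kgamma}
k=\frac{\esp c_1}{\esp l_1},\qquad\Gamma=\frac{\Cov(c_1-kl_1)}{\esp l_1}.
\end{equation}
The sequence can be realized together with a Brownian motion~$W$ so that, for
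some constant~$C$ and all $n\ge2$ and $t\ge0$,
\[
\pr\Bigl(\sup_{s\le n}\|S(s)-ks-\Gamma^{1/2}W(s)\|\ge C\log n+t\Bigr)
\le Ce^{-t/C}.
\]
\end{proposition}

By the transfer theorem \cite[Th.~6.10]{Kallenberg}, one can take for~$W$ a
measurable function of the sequence and of an independent uniform variable.

\begin{proof}[Proof of Theorem~\ref{thm:general} and of point~1 of
Theorem~\ref{thm:kmt}]
Condition on $(A,u)$. Apply Lemma~\ref{lem:additive} to each monoid~$\LL_i$
attached to $\nu^A$ and~$\beta$. This gives links~$p_i$ and functions~$c_i$.
Cut $\xi_i$ into blocks ending with~$p_i$, as in
Proposition~\ref{prop:loops}. Let $S_i$ be the process of
Proposition~\ref{prop:bs} for the pairs $(c_i(v_{i,j}),|v_{i,j}|)$, which have
exponential moments. Using independent uniform variables for the different
values of~$i$, we obtain $k_i$, $\Gamma_i$ and independent Brownian
motions~$W_i$.

Let $x\le\omega$ with $|x|\le n$, and put
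\[
H_n=1+|u|+\max\{|v_{i,j}|\ :\ i\le r,\ j\le n+1\}.
\]
Write $x\vee u=ux_1\cdots x_r$ with $x_i\le\xi_i$, so that
$|x|_{A_i}-|u|\le|x_i|\le|x|_{A_i}$. Let $n_i$ be the largest integer with
$|V_i(n_i)|\le|x|_{A_i}$. By Lemma~\ref{lem:sandwich}, $x_i$ is at distance
$O(H_n)$ from some $V_i(j)$. The prefixes $V_i(j)$ and $V_i(n_i)$ are
comparable, and both have length $|x|_{A_i}+O(H_n)$. Hence
$\dist(x,uV(\mathbf n))=O(H_n)$, and by~\eqref{eq:lip},
\[
\psi_\alpha(x)=\psi_\beta(V(\mathbf n))+O(H_n).
\]
The $V_i(n_i)$ are loops at~$\beta$, and they lie in distinct components
of~$A$. So $\psi_\beta(V(\mathbf n))=\bigoplus_i\psi_\beta(V_i(n_i))$. By
Lemma~\ref{lem:additive}, $\psi_\beta(V_i(n_i))=S_i(|x|_{A_i})+O(1)$.
Altogether, with a deterministic implied constant,
\begin{equation}\label{eq:reduction}
\psi_\alpha(x)=\bigoplus_iS_i(|x|_{A_i})+O(H_n).
\end{equation}
Almost surely $H_n=O(\log n)$. Theorem~\ref{thm:general} now follows from
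Proposition~\ref{prop:bs} and the Borel--Cantelli lemma.

If $\Sy$ is irreducible, then $A=\Sigma$ and $r=1$, and we take for~$u$ the
prefix of Proposition~\ref{prop:loops} leading to one fixed regenerative
state~$\beta$. Then $k$ and $\Gamma$ depend neither on~$\alpha$ nor
on~$\omega$, and $|u|$ has an exponential moment. A union bound gives
$\pr(H_n\ge C\log n+t)\le Ce^{-t/C}$ for some~$C$. With~\eqref{eq:reduction},
this proves point~1 of Theorem~\ref{thm:kmt}.
\end{proof}

\begin{proof}[Proof of points~2 and~3 of Theorem~\ref{thm:kmt}]
2. If $g$ is bounded, point~1 forces $\sigma=0$. Conversely, let $\sigma=0$.
By~\eqref{eq:kgamma}, $\scal{\lambda}{c(v)-k|v|}=0$ for every possible
value~$v$ of a block. Hence $g_\beta$ is bounded on the products of such
values.

Let $(\alpha,x)$ be a trajectory. Choose $y$ leading from $\beta$ to~$\alpha$,
and a link~$w$ playable at $\alpha\cdot x$. By~\eqref{eq:hinge}, with $a=a_1$,
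the trace $yxw'$ is a product of pyramids. Since $P$ has a single closed
class, we can append pyramids so as to return to~$\beta$. With $m$ as in the
proof of Proposition~\ref{prop:loops}, append fewer than $m$ first-return
loops to complete the last packet, and then append~$p$. We obtain a product
$yxz$ of possible values of blocks. All the choices can be made in finite
sets, so $|y|+|z|$ is bounded independently of $(\alpha,x)$.
By~\eqref{eq:lip}, $g$ is bounded.

3. The argument is that of the Erdős--Rényi law~\cite{ER}. Fix $\delta>0$, let
$l=\lceil\delta\log n\rceil$, and consider $\lfloor n/l\rfloor$ disjoint
intervals of length~$l$ with integer endpoints in $[n,2n]$. The increments
of~$W'$ on these intervals are independent. Each exceeds $\sqrt{l\log n}$ with
probability $n^{-1/2+o(1)}$. By the Borel--Cantelli lemma, almost surely one
of them does so for all large~$n$. Along an increasing sequence of prefixes of
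all lengths, the corresponding increment of~$g$ is at most $L'l$, for a
constant~$L'$. So the error at one of the two endpoints is at least
$\frac12(\sigma\sqrt\delta-L'\delta)\log n-O(1)$. The coefficient is positive
for small~$\delta$.
\end{proof}

\section{Large deviations and the Möbius matrix}
\label{sec:ld}

In this section $\Sy$ is irreducible.

\subsection{A rate function independent of the cuts}

Lemma~\ref{lem:sandwich} does not suffice here. Indeed, two prefixes of
length~$n$ may be at distance of order~$n$ with a probability which is only
exponentially small. The rate function is nevertheless the same for all
choices of prefixes.

\begin{theorem}\label{thm:ldp}
Let $\psi$ be an observable.
\begin{enumerate}
\item For every $\lambda\in\RR^D$, the limit
\[
\Psi(\lambda)=\lim_{n\to\infty}\frac1n\log\sum_{\alpha\in X}\
\sum_{x\in\M_\alpha,\ |x|=n}f_\alpha(x)\,e^{\scal{\lambda}{\psi_\alpha(x)}}
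\]
exists. For every~$\alpha$ and every measurable choice of prefixes
$x_n\le\omega$ with $|x_n|=n$, the sequence $\psi_\alpha(x_n)/n$ satisfies
under~$\nu_\alpha$ the large deviation principle with speed~$n$ and good rate
function $J(t)=\sup_\lambda\bigl(\scal\lambda t-\Psi(\lambda)\bigr)$.
\item The function $\Psi$ is analytic near~$0$. Its gradient and its Hessian
at~$0$ are the vector~$k$ and the matrix~$\Gamma$ of Theorem~\ref{thm:kmt}. In
particular, $J$ vanishes only at~$k$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. We use the concatenation method of Ruelle and Lanford~\cite{Lanford}. Fix a
link from each state to each state, and let $K$ bound their lengths. For such
a link~$w$, we have:
\begin{enumerate}
\item[(a)] $\psi_\alpha(xwy)=\psi_\alpha(x)+\psi_{\alpha\cdot xw}(y)+O(1)$.
For a makespan, the lower bound holds because a chain of~$x$ and a chain
of~$y$ are joined by the hinge.
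\item[(b)] If $xw\le\omega$, then every prefix of~$\omega$ of length at
most~$|x|$ is a prefix of~$xw$, because it cannot contain the hinge. By
cancellativity, $\omega$ then has at most $|\Sigma|^K$ prefixes of
length~$|x|$.
\end{enumerate}
For a Borel set $E\subseteq\RR^D$, let $\eta_n(E)$ be the sum of the
$f_\gamma(x)$ over the trajectories $(\gamma,x)$ with $|x|=n$ and
$\psi_\gamma(x)/n\in E$. Let $\zeta_n(E)$ be the $\nu_\alpha$-probability that
\emph{all} the prefixes $y$ of length~$n$ satisfy $\psi_\alpha(y)/n\in E$. Then
\begin{equation}\label{eq:between}
\zeta_n(E)\le\nu_\alpha\bigl(\psi_\alpha(x_n)/n\in E\bigr)\le\eta_n(E).
\end{equation}
The measures $\eta_n$ are supported by a fixed compact set. Their masses are
at least~$1$. They are bounded because, if a link $w_x$ is appended to each
$x\in\M_\gamma$ of length~$n$, then $\sum_xf_\gamma(xw_x)\le|\Sigma|^K$
by~(b).

Write $U(t,\delta)$ for the open ball. We claim that there is a constant~$C$
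such that, for all $t,t'\in\RR^D$, $0<\delta\le1$ and $m\ge1$,
\begin{equation}\label{eq:glue}
\liminf_{n\to\infty}\frac1n\log\zeta_n
\Bigl(U\bigl(\tfrac{t+t'}2,\delta+\tfrac Cm\bigr)\Bigr)
\ge\frac{\log\eta_m(U(t,\delta))+\log\eta_m(U(t',\delta))}{2m}-\frac Cm .
\end{equation}
We may assume that the right-hand side is finite, so that $t$ and $t'$ lie in
a fixed bounded set. Let $j=\lceil n/m\rceil$. Take trajectories
$(\gamma_l,y_l)$ of length~$m$, for $1\le l\le j$, with
$\psi_{\gamma_l}(y_l)/m$ in $U(t,\delta)$ for odd~$l$ and in $U(t',\delta)$
for even~$l$. Join them by the fixed links into a loop
$z=w_0y_1w_1\cdots y_jw_j$ at~$\alpha$.

If $z\le\omega$, then by~(b) every prefix~$y$ of~$\omega$ of length~$n$ is a
prefix of~$z$, and $|z|-n=O(j+m)$. By (a) and~\eqref{eq:lip}, the distance
from $\psi_\alpha(y)/n$ to $(t+t')/2$ is at most $\delta+O(1/m+m/n)$. So
$\up z$ is contained in the event of~\eqref{eq:glue} for large~$n$.

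A given~$\omega$ belongs to $\up z$ for at most $(|X|\,|\Sigma|^K)^j$ choices
of the $(\gamma_l,y_l)$. Indeed, $\gamma_1$ determines~$w_0$; then (b),
applied to $w_0^{-1}\omega$, leaves at most $|\Sigma|^K$ possibilities
for~$y_1$; and so on. Finally
$f_\alpha(z)\ge\kappa^{j+1}\prod_lf_{\gamma_l}(y_l)$ for a constant
$\kappa>0$. Summing over all the choices gives~\eqref{eq:glue}.

Define the lower semi-continuous function
\[
J_0(t)=-\lim_{\delta\to0}\ \limsup_{m\to\infty}\frac1m\log\eta_m(U(t,\delta)).
\]
By compactness, $(\eta_n)$ satisfies the large deviation upper bound with
rate~$J_0$. By~\eqref{eq:glue} with $t=t'$ and $m\to\infty$ along a suitable
subsequence, $(\zeta_n)$ satisfies the lower bound with the same rate.
By~\eqref{eq:between}, both $(\eta_n)$ and the laws of $\psi_\alpha(x_n)/n$
satisfy the full principle. It also follows that the upper limit in the
definition of~$J_0$ may be replaced by a lower limit. Then~\eqref{eq:glue}
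shows that $J_0$ is midpoint convex, hence convex. By Varadhan's lemma and
convex duality \cite[Th.~4.3.1 and~4.5.10]{DZ}, the limit $\Psi$ exists, we
have $J_0=J$, and
\begin{equation}\label{eq:varadhan}
\Psi(\lambda)=\lim_{n\to\infty}\frac1n\log
\esp_\alpha e^{\scal\lambda{\psi_\alpha(x_n)}}.
\end{equation}

2. Work under~$\nu_\beta$, with the blocks and the function~$c$ used for
Theorem~\ref{thm:kmt}; put $c(\ve)=0$. By the implicit function theorem, the
equation
\[
\esp\,e^{\scal\lambda{c(v_1)}-q|v_1|}=1
\]
defines an analytic function $q=q(\lambda)$ near~$0$, with $q(0)=0$.
Differentiating twice and using~\eqref{eq:kgamma}, we find that its gradient
and Hessian at~$0$ are $k$ and~$\Gamma$. The numbers
\[
b_l=\sum_{j\ge0}\esp\bigl[e^{\scal\lambda{c(V(j))}-ql}\,;\ |V(j)|=l\bigr]
\]
form the renewal sequence of a probability law on the positive integers, whose
mean is finite for small~$\lambda$. Hence $b_l\le1$ and $\limsup b_l>0$.

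Choose $x_n$ between $V(j)$ and $V(j+1)$, where $|V(j)|\le n<|V(j+1)|$. Then
$\psi_\beta(x_n)=c(V(j))+O(1+n-|V(j)|)$. Therefore, for some constant~$C$,
\[
e^{-C\|\lambda\|}b_ne^{qn}\le\esp_\beta e^{\scal\lambda{\psi_\beta(x_n)}}
\le\sum_{l\le n}b_l\,e^{ql+C\|\lambda\|(1+n-l)}\,\pr(|v_1|>n-l).
\]
For small~$\lambda$ the last sum is $O(e^{qn})$, since $|v_1|$ has an
exponential moment. So $\Psi=q$ near~$0$ by~\eqref{eq:varadhan}. The zeros
of~$J$ are the subgradients of~$\Psi$ at~$0$, so $k$ is the only one.
\end{proof}

\subsection{Simplicity of the characteristic root}

Let now $f$ be any valuation. Its growth matrix and its Möbius matrix are
\[
G_{\alpha,\gamma}(z)=\sum_{x:\ \alpha\cdot x=\gamma}f_\alpha(x)z^{|x|},
\qquad
\Mob_{\alpha,\gamma}(z)=\sum_{y:\ \alpha\cdot y=\gamma}f_\alpha(y)(-z)^{|y|},
\]
where $y$ ranges over the cliques, that is, the products of distinct commuting
letters. For every concurrent system, these matrices are inverse to each other
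as formal series \cite[Th.~5.6]{A19}. The \emph{characteristic root}~$\rho$ is
the radius of convergence of~$G$. Abbes and Jugé prove that $\rho$ is a root
of smallest modulus of $\det\Mob$, and that $\ker\Mob(\rho)$ has dimension~$1$
\cite[Th.~4.19]{AJ}. We strengthen the latter statement, in a way that makes
$k$, $\Gamma$ and~$J$ computable for additive functions.

\begin{theorem}\label{thm:simple}
For every valuation of an irreducible system, $\rho$ is a simple root of
$\det\Mob(z)$.

If $f$ is the valuation of a Markov measure and $\psi$ is additive, then
$\Psi(\lambda)=-\log\rho_\lambda$, where $\rho_\lambda$ is the characteristic
root of the valuation $f_\alpha(x)e^{\scal\lambda{\psi_\alpha(x)}}$, and
$\Psi$ is analytic on all of\/~$\RR^D$.
\end{theorem}

\begin{proof}
By \cite[Th.~4.4]{AJ}, there is a positive vector~$h$ such that
$\rho^{|x|}f_\alpha(x)h_{\alpha\cdot x}/h_\alpha$ is the valuation of a Markov
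measure. Its Möbius matrix is conjugate to $\Mob(\rho z)$ by a constant
diagonal matrix. So we may assume that $f$ comes from a Markov measure, and
prove that $1$ is a simple root.

Let $a=a_1$, let $G^a$ be the growth matrix of the action of
$\M^{\Sigma\setminus\{a\}}$, and let $P(z)$ be the analogous generating matrix
of the pyramids. By Lemma~\ref{lem:exp}, both converge on a disc of radius
greater than~$1$. Every trace is, in a unique way, a product of pyramids
followed by a trace without~$a$. Hence $G=(\Id-P(z))^{-1}G^a$, that is,
\[
\Id-P(z)=G^a(z)\,\Mob(z).
\]
The matrix $G^a(1)$ is invertible, since $G^a$ is the inverse of a polynomial
matrix. The matrix $P(1)=P$ is stochastic with a single closed class, so $1$
is an algebraically simple eigenvalue of it. This eigenvalue extends
analytically to an eigenvalue of~$P(z)$. If $\pi$ is the invariant probability
of~$P$, its derivative at $z=1$ is
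$\sum_\alpha\pi(\alpha)\esp_\alpha|T_a^1|>0$. Thus $\det(\Id-P(z))$ has a
simple zero at~$1$, and so has $\det\Mob(z)$.

The formula $\Psi(\lambda)=-\log\rho_\lambda$ is the Cauchy--Hadamard formula.
Being convex and finite, $\Psi$ is continuous. So $\rho_\lambda$ is a
continuous simple root of a polynomial whose coefficients are analytic
in~$\lambda$, and it is therefore analytic.
\end{proof}

\section{Additional examples}
\label{sec:examples}

\subsection{Two computations}

\paragraph{An irreducible system.}
We take the running example of~\cite{AJ}, with
$\M=\langle a,b,c\mid ab=ba\rangle$ and $X=\{0,1,2\}$. The letter~$a$ exchanges
$0$ and~$1$ and fixes~$2$. The letter~$b$ sends every state to~$2$. The
letter~$c$ is playable only at~$2$, and sends it to~$0$. The valuation of the
uniform measure is $2^{-|x|}h_{\alpha\cdot x}/h_\alpha$ for a positive
vector~$h$. Let $\psi(x)=|x|_c$. For the valuation $e^{\lambda|x|_c}$,
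\[
\det\Mob(z)=\det\begin{pmatrix}1&-z&z^2-z\\-z&1&z^2-z\\
-e^\lambda z&0&(1-z)^2\end{pmatrix}
=(1-z^2)\bigl((1-z)^2-e^\lambda z^2\bigr).
\]
Hence, under the uniform measure,
$\Psi(\lambda)=\log\frac{1+e^{\lambda/2}}2$. We obtain
\[
|x|_c=\tfrac14|x|+\tfrac14W(|x|)+O(\log|x|)
\]
for all the prefixes, and $J(t)=\log2+2t\log(2t)+(1-2t)\log(1-2t)$ for
$0\le t\le\frac12$.

\paragraph{A non-Gaussian limit.}
Let $\langle a,b,c\mid ab=ba\rangle$ act on a single state, with any Markov
measure. The traces $c^n$ and $(ab)^n$ have the same height, and lengths $n$
and~$2n$. So the height has a variance $\sigma^2>0$, by point~2 of
Theorem~\ref{thm:kmt}. Now take the direct product of two copies of this
system, with the product measure. A prefix with $n$ pieces in each factor has
height $kn+\sigma\max(W_1(n),W_2(n))+O(\log n)$. The limit law is not
Gaussian, which explains the form of Theorem~\ref{thm:general}.

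\subsection{About the hypotheses}

\paragraph{Transitivity in Theorem~\ref{thm:strong}.}
Let $\M=a^*$ act on $\{0,1\}$ by $0\cdot a=1\cdot a=1$. Put
$\varphi_1(a^n)=n$ and $\varphi_0(a^n)=g(n)$, where $g(0)=0$ and the
increments of~$g$ lie in $\{0,1\}$. This is a test function, and $g(n)/n$ need
not converge. So on non-transitive systems, where Theorem~\ref{thm:general}
still applies to observables, general test functions obey no Strong law.

\paragraph{The Lipschitz condition in the reducible case.}
Let $\langle a,b\mid ab=ba\rangle$ act on a single state, with the Dirac
measure at $a^\infty b^\infty$. Put $\varphi(a^ib^j)=j$ if $i\le1$, and
$\varphi(a^ib^j)=0$ otherwise. This function is sub-additive. A homogeneous
function~$\Phi$ as in Theorem~\ref{thm:strong} would satisfy both
$\Phi(1,j)=j+o(j)$ and $2\Phi(1,j)=\Phi(2,2j)=o(j)$, which is impossible.

\paragraph{No error term for general test functions.}
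On any system, $\varphi(x)=g(|x|)$ is a test function whenever $g$ is concave
and non-decreasing with $g(0)=0$. The ratio $g(n)/n$ can tend to~$0$
arbitrarily slowly. So the estimates of Section~\ref{sec:invariance} cannot be
extended to all test functions.

\end{document}
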